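\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=26mm]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}
\setlist{itemsep=3pt,topsep=5pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\K}{\mathbb K}
\newcommand{\PG}{\operatorname{PG}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\bb}{\mathfrak b}
\title{Divisible point sets over prime fields are algebraic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
Let $p$ be prime and let $S$ be a set of points in a projective space over
$\Fp$ such that every hyperplane misses a multiple of $p^r$ of them. We show
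that $S$, whatever its size, is concentrated on varieties of bounded degree
in which it has positive density. We determine, up to a constant factor, how
small $S$ can be without being dense in a $d$-dimensional subspace. The same
argument places the graph of every planar function on $\Fp^n$ in an
$n$-dimensional algebraic set whose degree is bounded in terms of $n$.
\end{abstract}

\section{Statements and plan of the proof}

\begin{theorem}[Small divisible sets are dense in a subspace]
\label{thm:subspace}
For every $r\ge1$ there is a constant $C=C(r)$ with the following property.
Let $p$ be prime, let $1\le d\le r$, and let $S$ be a nonempty set of points
in a projective space over $\Fp$, of any dimension, such that every
hyperplane misses a multiple of $p^r$ points of $S$. If
\[
 |S|<p^{2r-d+1}/C,
\]
then some $d$-dimensional subspace contains at least $p^d/C$ points of $S$.
\end{theorem}

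Such a set is called \emph{$p^r$-divisible}. It corresponds to a projective
linear code whose weights are multiples of $p^r$. The exponent $2r-d+1$ is
optimal for all $r$ and $d$ (Proposition~\ref{prop:example}). The theorem
fails over fields of square order: the subgeometry $\PG(3,\sqrt q)$ of
$\PG(3,q)$ is $q$-divisible, has about $q^{3/2}$ points, and has at most
$\sqrt q+1$ points on a line.

Theorem~\ref{thm:subspace} comes from a description of divisible sets of
every size. A \emph{variety} is irreducible over the algebraic closure. An
$m$-dimensional variety $X$ defined over $\Fp$ is \emph{$C$-rich} for $S$ if
\[
 \deg X\le C\qquad\text{and}\qquad |S\cap X|\ge p^m/C.
\]

\begin{theorem}[Divisible sets are algebraic]\label{thm:structure}
For every $N$ and $\varepsilon>0$ there is a constant $C$ such that the
following holds for every prime $p$, every $r\ge1$ and every nonempty
$p^r$-divisible set $S\subseteq\PG(N,p)$.
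\begin{enumerate}[label=\textup{(\roman*)}]
\item All but at most $\varepsilon|S|$ points of $S$ lie on $C$-rich
varieties of positive dimension.
\item At least $|S|/C$ points of $S$ lie on $C$-rich varieties $X$ that
contain a $C$-rich subspace $\Lambda$ with $\dim X+\dim\Lambda\ge2r$.
\end{enumerate}
\end{theorem}

A function $F:\Fp^n\to\Fp^l$ is \emph{perfect nonlinear} if, for every
$a\ne0$, the map $x\mapsto F(x+a)-F(x)$ takes all values equally often. It is
\emph{planar} if moreover $l=n$.

\begin{theorem}[Planar functions are algebraic]\label{thm:planar}
For every $n$ there is a constant $C$ such that, for every odd prime $p$, the
graph of every planar function on $\Fp^n$ lies in an algebraic set of
dimension $n$ and degree at most $C$. The same holds for every perfect
nonlinear function on $\Fp^n$ whose graph has fewer than $p/C$ points on each
line.
\end{theorem}

\begin{corollary}[Two-weight sets]\label{cor:two-weight}
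For every $n\ge3$ there is a constant $C$ with the following property. If $p$
is prime, $S\subseteq\PG(2n-1,p)$ has $m(p^n+1)$ points for an integer
$m\ge1$, and every hyperplane meets $S$ in $m(p^{n-1}+1)$ or
$m(p^{n-1}+1)-p^{n-1}$ points, then $m\ge p^{\lfloor(n-1)/2\rfloor}/C$.
\end{corollary}

Ball's strong cylinder conjecture \cite{Ball} describes the $p$-divisible
sets of $p^2$ points in $\Fp^3$. It was proved by Sziklai \cite{Sz} and by
Deng, Li and Zhang \cite{DLZ}. Kurz and Mattheus \cite{KM} placed it in the
wider problem of classifying divisible codes; see also \cite{Kurz}. To our
knowledge, the published structure theorems for general $p$ and $r$, such as
those on minihypers \cite{GS}, concern sets of $O(p^{r+1})$ points. For $r=1$,
Theorem~\ref{thm:subspace} is close to classical Cayley--Bacharach theory
\cite{EGH}. For $r\ge2$ its range extends to sizes of order $p^{2r}$.

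Dembowski and Ostrom \cite{DO} asked whether all planar functions are
quadratic. This is true for $n=1$ \cite{Gluck,Hiramine,RS} and false for
$p=3$ \cite{CM}. For general $n$, the degree bound of Beierle and Beyne
\cite{BB} grows linearly with $p$. Corollary~\ref{cor:two-weight} applies to
the $m$-ovoids of the polar spaces $W(2n-1,p)$ and $Q^-(2n-1,p)$, for which
the known lower bounds have order $p^{(n-2)/2}$ \cite{BKLP,DMS}. It gains a
factor $\sqrt p$ when $n$ is odd. For $n=3$ its order is attained by the
elliptic quadric, which has $m=p+1$.

The proof has two steps, and the first uses no divisibility. For an arbitrary
nonempty $T\subseteq\Fp^N$ we find a polynomial of degree at most $\eta p$,
with $\eta$ as small as we wish, that vanishes on all of $T$ except a dense
subset of one variety $X$ of bounded degree. In the second step we assume
that the character sums of $T$ are divisible by $p^{k/2}$ and prove
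\begin{equation}\label{eq:plan}
 k\le 2\dim X-\rho,
\end{equation}
where $\rho$ is the generic rank of the second fundamental form of $X$. By
projective duality, $X$ is swept out by subspaces of dimension $\dim X-\rho$,
and one of them is rich. Sections~\ref{sec:charts} and~\ref{sec:stepanov}
contain the first step, Section~\ref{sec:divided} gives \eqref{eq:plan}, and
Section~\ref{sec:finish} deduces the theorems.

As in \cite{Sz}, the main tools are polynomials in $x$ and $x^p$ with high
multiplicity at the rational points. The descent through subvarieties is in
the spirit of \cite{CP,Walsh}. It uses the classical B\'ezoutian, the
Frobenius roots of \cite{BMS}, and the method of Stepanov \cite{Stepanov} and
St\"ohr--Voloch \cite{SV}. The $p$-adic moment congruences go back to Ax
\cite{Ax} and Ward \cite{Ward}. The operator $\Delta$ of
Section~\ref{sec:divided} plays a related role in \cite{KTY}.

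\paragraph{Conventions.}
We write $\K=\overline{\Fp}$ and $R=\K[x_1,\ldots,x_N]$. For
$T\subseteq\Fp^N$ and $g\in R$, put
\[
 T_g=\{t\in T:g(t)\ne0\}.
\]
The degree of an algebraic set is the sum of the degrees of its components.
An affine algebraic set of dimension $m$ and degree $D$ has at most $Dp^m$
rational points, and it is the common zero set of polynomials of degree at
most $D$. We use these two facts and B\'ezout's inequality freely. The prime
$p$ is odd, except where bounded primes are dealt with in
Section~\ref{sec:finish}.

\section{Character sums and moments}\label{sec:moments}

Let $\omega$ be a primitive $p$th root of unity over the $p$-adic integers
$\Zp$, and put $\pi=\omega-1$. Then $p$ is a unit multiple of $\pi^{p-1}$.
Say that $T\subseteq\Fp^N$ has \emph{depth} $k$ if all the sums
\[
 \widehat T(a)=\sum_{t\in T}\omega^{a\cdot t}\qquad(a\in\Fp^N)
\]
are divisible by $\pi^{k(p-1)/2}$. Affine changes of coordinates over $\Fp$
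preserve this property.

\begin{lemma}[Two sources of depth]\label{lem:depth}
If $S\subseteq\PG(N,p)$ is $p^r$-divisible, then $T=\{t:(1:t)\in S\}$ has
depth $2r$. The graph of a perfect nonlinear function on $\Fp^n$ has depth
$n$.
\end{lemma}
\begin{proof}
Let $w(b,a)$ count the points of $S$ at which $bx_0+a\cdot x\ne0$. A point
with $x_0=0$ contributes the same amount for every $b$. A point $(1:t)$
contributes one unless $b=-a\cdot t$. Hence
$\widehat T(a)=-\sum_b\omega^{-b}w(b,a)$, a multiple of $p^r$.

For a graph, the sums are $W=\sum_x\omega^{\alpha\cdot x+\beta\cdot F(x)}$.
If $\beta=0$, then $W\in\{0,p^n\}$. Otherwise perfect nonlinearity gives
$W\overline W=p^n$, and $W$ and $\overline W$ have the same $\pi$-adic
valuation.
\end{proof}

Let $\tau:\Fp\to\Zp$ be the Teichm\"uller lift, so that $\tau(t)^p=\tau(t)$.
We apply it to points coordinatewise.

\begin{lemma}[Moments]\label{lem:moments}
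Let $T$ have depth $k$. If $\phi\in\Zp[x]$, $j\ge0$ and
$\deg\phi+j(p-1)<k(p-1)/2$, then
\[
 \sum_{t\in T}\phi(\tau t)\equiv0\pmod{p^{j+1}}.
\]
\end{lemma}
\begin{proof}
For $t\in\Fp$ we have $\sum_{a\ne0}\tau(a)^{-1}\omega^{at}=G\tau(t)$, where
$G=\sum_{a\ne0}\tau(a)^{-1}\omega^a\equiv-\pi\pmod{\pi^2}$. The
$\Zp[\omega]$-span of the characters of $\Fp^N$ therefore contains the
functions $\pi\tau(t_i)$. This span is a ring, so it contains
$\pi^{\deg\phi}\phi(\tau t)$. Thus the displayed sum has $\pi$-adic valuation
greater than $j(p-1)$. It also lies in $\Zp$.
\end{proof}

\begin{proposition}[The exponent is optimal]\label{prop:example}
For $1\le d\le r$ there is a $p^r$-divisible set of $2p^{2r-d+1}$ points with
at most $4p^{d-1}$ points in each $d$-dimensional subspace.
\end{proposition}
\begin{proof}
Put $s=r-d+1$ and let $\nu$ be a nonsquare in $L=\mathbb F_{p^{2s}}$. In the
affine space $L\times L\times\Fp\times\Fp^{d-1}$, let $S$ consist of the
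points
\[
 (x,x^2,0,y)\quad\text{and}\quad(x,\nu x^2,1,y)
 \qquad(x\in L,\ y\in\Fp^{d-1}).
\]
A hyperplane whose equation involves $y$ contains $|S|/p$ points of $S$, a
multiple of $p^r$. Any other affine hyperplane contains $p^{d-1}(n_1+n_2)$
points, where $n_1$ and $n_2$ count the solutions of equations
$\Tr(\beta x^2+\alpha x)=z_1$ and $\Tr(\nu\beta x^2+\alpha x)=z_2$. If
$\beta=0$, both numbers are multiples of $p^s$. If $\beta\ne0$, the two
quadratic forms are nondegenerate of opposite types, so $n_1$ and $n_2$ are
congruent modulo $p^s$ to $\pm p^{s-1}$, with opposite signs. Hence $S$ is
$p^r$-divisible.

A $d$-dimensional flat has a direction outside the factor $\Fp^{d-1}$. Each
line in that direction meets each half of $S$ at most twice.
\end{proof}

\section{Charts and orders of vanishing}\label{sec:charts}

Fix a nonempty set $T\subseteq\Fp^N$. A \emph{chart} of codimension $c$ and
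degree $e\ge1$ consists of polynomials $f_1,\ldots,f_c,g\in R$ of degree at
most $e$ such that
\begin{itemize}
\item $T_g$ is nonempty and lies in one irreducible component $X$ of the
common zero set of $f_1,\ldots,f_c$;
\item one fixed $c\times c$ minor $J$ of the Jacobian matrix of
$f_1,\ldots,f_c$ vanishes nowhere on $T_g$.
\end{itemize}
Then $X$ has dimension $m=N-c$ and is smooth at the points of $T_g$. Taking
$c=0$ and $g=1$ gives a first chart.

Renumber the coordinates as $(z_1,\ldots,z_c,u_1,\ldots,u_m)$ so that
$J=\det(\partial f_i/\partial z_j)$. The $u_i$ are local coordinates on $X$
wherever $J\ne0$, and they define commuting derivations
$\partial_i=\partial/\partial u_i$ of the function field $\K(X)$. By Cramer's
rule, $J\partial_i$ is induced by a derivation of $R$ with coefficients of
degree at most $Ne$. By induction, for $\phi\in R$,
\begin{equation}\label{eq:derivatives}
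 J^{2|\beta|}\partial^\beta\phi\ \text{ is given on $X$ by a polynomial of
 degree at most }\deg\phi+2|\beta|Ne.
\end{equation}
The \emph{order} of $\phi$ at a point always means the order of vanishing of
$\phi|_X$. For $\mu\le p$, the order at a point with $J\ne0$ is at least
$\mu$ exactly when all $\partial^\beta\phi$ with $|\beta|<\mu$ vanish there.

\begin{lemma}[Isolating a component]\label{lem:isolate}
Let $V$ be the common zero set of $f_1,\ldots,f_c\in R$, of degree at most
$e$. Suppose that their differentials are independent at $s\in V$, and let
$X$ be the component of $V$ through $s$. Then some $h\in R$ of degree at most
$ce$ vanishes on $V\setminus X$ and not at $s$.
\end{lemma}
\begin{proof}
For this proof only, let $(z,u)\in\K^c\times\K^{N-c}$ be general linear
coordinates. Then $J=\det(\partial f_i/\partial z_j)$ is nonzero at $s$, and
the projective closure of $X$ misses the centre of the projection
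$(z,u)\mapsto u$. Let $\Tr$ be the trace from $\K(X)$ to $\K(u)$. The
homogeneous coordinate ring of the closure is a finite graded module over
$\K[x_0,u]$. Hence the trace of a polynomial of degree at most $j$ is a
polynomial in $u$ of degree at most $j$. If $\phi\in R$ vanishes on the fibre
of $X$ over $u_0$, then $\phi|_X$ is integral over the maximal ideal of
$u_0$, and so $\Tr\phi$ vanishes at $u_0$ \cite[5.14 and 5.15]{AM}.

Write
\[
 f_i(z,u)-f_i(y,u)=\sum_j b_{ij}(z,y,u)(z_j-y_j),\qquad \deg b_{ij}\le e-1,
\]
and put $B=\det(b_{ij})$. Then $B(z,z,u)=J(z,u)$, while $B(z,y,u)=0$ whenever
$(z,u)$ and $(y,u)$ are distinct points of $V$. Let $h(z,u)$ be the trace of
$B(z,y,u)$ with respect to $(y,u)\in X$, taken coefficientwise in $z$. Its
degree is at most $ce$.

If $(z_0,u_0)\in V\setminus X$, then $B(z_0,y,u)$ vanishes on the fibre of
$X$ over $u_0$, so $h(z_0,u_0)=0$. The projection is separable because
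$J|_X\ne0$. Over a general $u$ the trace is therefore the sum over the fibre.
This gives $h=J$ on $X$, and $h(s)\ne0$.
\end{proof}

\begin{lemma}[Lowering the order]\label{lem:descent}
There is a constant $A=A(N)\ge1$ such that the following holds for $p>N$.
Consider a chart of codimension $c<N$ and degree $e$. Suppose that $F\in R$
is not identically zero on $X$, has order at least $\mu\ge1$ at every point
of $T_g$, and satisfies $\deg F\le\mu E$, where $E\ge e$. Then $T$ has a
chart of codimension $c+1$ and degree $AE$.
\end{lemma}
\begin{proof}
Increasing $\mu$, we may assume that $F$ has order exactly $\mu$ at some
$s\in T_g$. Take a power $q\ge\mu$ of $p$ and put $n=\lceil mq/\mu\rceil$, so
that $mq\le n\mu<(m+1)q$. There is a unique expansion
\[
 \Theta:=(f_1\cdots f_c)^{q-1}F^n
 =\sum_{\alpha\in\{0,\ldots,q-1\}^N}x^\alpha\,\Theta_\alpha^{\,q},
 \qquad \deg\Theta_\alpha\le ce+(m+1)E.
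\]
For an ideal $I$, let $I^{[q]}$ be generated by the $q$th powers of its
elements. By uniqueness of the expansion, $\Theta\in I^{[q]}$ if and only if
every $\Theta_\alpha$ lies in $I$.

Let $t\in T_g$ have maximal ideal $\mm_t$. The completion of $R$ at $t$ is a
power series ring in $f_1,\ldots,f_c$ and $y=u-u(t)$. If $\overline F(y)$ is
the expansion of $F|_X$, then
\[
 \Theta\equiv(f_1\cdots f_c)^{q-1}\,\overline F(y)^n
 \pmod{(f_1^q,\ldots,f_c^q)}.
\]
Each monomial of $\overline F^n$ has degree at least $mq$, so it is divisible
by some $y_i^q$. Hence $\Theta\in\mm_t^{[q]}$, and every $\Theta_\alpha$
vanishes on $T_g$. At $s$ the series $\overline F^n$ has order less than
$(m+1)q$. Thus $\Theta\notin I^{[q]}$ for $I=(f_1,\ldots,f_c)+\mm_s^{m+1}$,
and some $\Theta_\alpha$ has order at most $m$ at $s$.

Let $\nu$ be the least order of this $\Theta_\alpha$ on $T_g$, attained at
$s'$. Since $1\le\nu\le m<p$, some derivative $\partial^\beta\Theta_\alpha$
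with $|\beta|=\nu-1$ has order exactly one at $s'$. It vanishes on all of
$T_g$. Let $f_{c+1}$ be its numerator from \eqref{eq:derivatives}. Then
$f_1,\ldots,f_{c+1}$ vanish on $T_g$, and a maximal minor $J'$ of their
Jacobian matrix is nonzero at $s'$. Take $h$ from Lemma~\ref{lem:isolate} for
these polynomials and the point $s'$. The polynomials
$f_1,\ldots,f_{c+1}$ and $ghJ'$ form a chart, and their degrees are
$O_N(E)$.
\end{proof}

\section{Stepanov polynomials and varieties of bounded degree}
\label{sec:stepanov}

When $\deg X$ is large, the polynomial required by Lemma~\ref{lem:descent}
exists however many points $T_g$ has.

\begin{lemma}[Large degree gives high multiplicity]\label{lem:stepanov}
For every integer $K\ge1$ there is a constant $B=B(N,K)\ge1$ with the
following property. Consider a chart of codimension $c<N$ and degree
$e\le p/B$ with $\deg X>B$. Then there are $\mu\ge1$ and $F\in R$, not
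identically zero on $X$, such that $F$ has order at least $\mu$ on $T_g$ and
\[
 \deg F\le\mu\max(Be,\,2p/K).
\]
\end{lemma}
\begin{proof}
Choose $\lambda=\lambda(N,K)\ge1$ so that, with $\mu=K\lambda$,
\begin{equation}\label{eq:lambda}
 \binom{\lambda+m+1}{m+1}>\binom{\mu+m}{m}\qquad(1\le m\le N).
\end{equation}
We take $B$ large in terms of $N$ and $K$. In particular $p>\mu$ and
$e\lambda^N<p$. Let $\psi=(\psi_1,\ldots,\psi_M)$ list the monomials in $x$
of degree at most $\lambda$. Let $V_j\subseteq\K(X)^M$ be the $\K(X)$-span of
the vectors $\partial^\beta\psi$ with $|\beta|\le j$.

\emph{Case 1: $V_\mu\ne V_{\mu-1}$.}
Take $\beta_0$ with $|\beta_0|=\mu$ and
$\partial^{\beta_0}\psi\notin V_{\mu-1}$. Choose a basis of $V_{\mu-1}$ among
the vectors $\partial^\beta\psi$, append $\partial^{\beta_0}\psi$ as a last
row, and expand a nonzero maximal minor along that row. After clearing powers
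of $J$ by \eqref{eq:derivatives}, we obtain $a\in R^M$ with entries of degree
$O_{N,K}(e)$ such that, on $X$,
\[
 a\cdot\partial^\beta\psi=0\quad(|\beta|<\mu),\qquad
 w:=a\cdot\partial^{\beta_0}\psi\ne0.
\]
Differentiating repeatedly gives
$\partial^\alpha a\cdot\partial^\beta\psi
=(-1)^{|\alpha|}a\cdot\partial^{\alpha+\beta}\psi$ for
$|\alpha|+|\beta|\le\mu$.

Put $F=\sum_i a_i\psi_i^p$. The derivations kill $p$th powers, and
$\psi_i(t)^p=\psi_i(t)$ at rational points. Hence, for $t\in T_g$ and
$|\alpha|\le\mu$,
\[
 \partial^\alpha F(t)=(\partial^\alpha a\cdot\psi)(t)
 =(-1)^{|\alpha|}(a\cdot\partial^\alpha\psi)(t).
\]
So $F$ has order at least $\mu$ on $T_g$, and
$\deg F\le\lambda p+Be\le2\lambda p=2\mu p/K$. If $F|_X\ne0$, we are done. If
$F|_X=0$, the choice $\alpha=\beta_0$ shows that $w$ vanishes on $T_g$. The
numerator of $w$ has degree at most $Be$, and it satisfies the conclusion
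with $1$ in place of $\mu$.

\emph{Case 2: $V_\mu=V_{\mu-1}$.}
We show that $\deg X\le\lambda^N$, which is excluded when $B\ge\lambda^N$.
The space $V_\mu$ is now stable under every $\partial_i$, and so is its
orthogonal complement. Call an element of $\K(X)$ a \emph{constant} if every
$\partial_i$ kills it.

Fix $j\le c$. By \eqref{eq:lambda}, the complement contains a nonzero vector
supported on the monomials in $u$ and $z_j$. Take one with minimal support
and with one entry equal to $1$. Its derivatives have smaller support, so
they vanish. Thus some nonzero polynomial $P_j(u,z_j)$ of degree at most
$\lambda$, whose coefficients are constants, is zero in $\K(X)$. Choose $P_j$
of least degree. The monomials in $u$ of degree less than $p$ are independent
over the constants, as one sees by differentiating. So $P_j$ involves $z_j$,
and minimality gives $\partial P_j/\partial z_j\ne0$ in $\K(X)$.

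Choose $\xi\in X$ at which the coefficients of all $P_j$ are regular, and at
which $J$ and all $\partial P_j/\partial z_j$ are nonzero. Let
$\overline P_j\in R$ be obtained by evaluating the coefficients of $P_j$ at
$\xi$. A constant that is regular at $\xi$ agrees with its value there up to
order $p$. Hence $\overline P_j$ has order at least $p$ on $X$ at $\xi$.

Let $W$ be the component through $\xi$ of the common zero set of
$\overline P_1,\ldots,\overline P_c$. It is smooth of dimension $m$ at $\xi$,
and $\deg W\le\lambda^N$. Formally at $\xi$, both $X$ and $W$ are graphs over
the coordinates $u$, and the two graphs agree in degrees less than $p$. So
each $f_i$ vanishes on $W$ to order at least $p>e\deg W$ at $\xi$. By
B\'ezout's inequality, $f_i$ vanishes identically on $W$. Therefore $W=X$.
\end{proof}

\begin{proposition}[Every point set has an algebraic piece]\label{prop:piece}
For every $N$ and $0<\eta\le1$ there is a constant $C$ such that the
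following holds for $p\ge C$. For every nonempty $T\subseteq\Fp^N$ there are
a polynomial $g\in R$ of degree at most $\eta p$ and a variety $X$ that is
$C$-rich for $T_g$, such that $T_g$ consists of smooth points of $X$.
\end{proposition}
\begin{proof}
Put $\eta_N=\eta$. For $c=N-1,\ldots,0$, choose an integer
$K_c\ge2A/\eta_{c+1}$ and put
\[
 B_c=B(N,K_c),\qquad \eta_c=\frac{\eta_{c+1}}{AB_c}.
\]
For large $p$ there is a chart of codimension $0$ and degree $\eta_0p$. Take
a chart of codimension $c$ and degree $e=\eta_cp$, with $c$ as large as
possible. If $c=N$, then $X$ is a rational point and we are done.

Otherwise put $E=\eta_{c+1}p/A$, so that $E=B_ce\ge2p/K_c$. By maximality, no
polynomial satisfies the hypotheses of Lemma~\ref{lem:descent} with this $E$.
Lemma~\ref{lem:stepanov} then gives $\deg X\le B_c$. Also, no nonzero
polynomial in $u_1,\ldots,u_m$ of degree at most $E$ vanishes on $T_g$. Hence
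\[
 |T_g|\ge\binom{\lfloor E\rfloor+m}{m}\ge\frac{E^m}{m!}.
\]
If $X$ were not defined over $\Fp$, then $T_g$ would lie in the intersection
of $X$ with a conjugate and would have at most $B_c^2p^{m-1}$ points. This is
impossible for large $p$.
\end{proof}

\section{Divided powers and the second fundamental form}\label{sec:divided}

If $Q$ vanishes at a rational point $t$, then
$Q+\sum_i(x_i^p-x_i)\,\partial Q/\partial x_i$ vanishes doubly at $t$. We use
a power of this polynomial with exponent $\rho(p-1)/2$. Ordinary powers lose
the required coefficient once the exponent reaches $p$, so we need a
substitute for divided powers. The congruences modulo $p^{j+1}$ in
Lemma~\ref{lem:moments} supply it.

\begin{lemma}[The Hessian bound]\label{lem:hessian}
Let $T\subseteq\Fp^N$ have depth $k$. Let $g,f_1,\ldots,f_c,Q\in\Fp[x]$ have
degree at most $e$, where $e\ge1$ and $10Ne<p-1$. Suppose that
$f_1,\ldots,f_c$ and $Q$ vanish on $T_g$, and that the differentials of the
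$f_i$ are independent at $s\in T_g$. Put $m=N-c$. If the quadratic Taylor
term of $Q$ at $s$ has rank $\rho$ on the common kernel of these
differentials, then $k\le2m-\rho$.
\end{lemma}
\begin{proof}
After an affine change of coordinates, $s=0$, the linear part of $f_i$ is
$x_i$, and the quadratic part of $Q$ restricts to
$\sum_{i=1}^\rho a_ix_{c+i}^2$ on $x_1=\cdots=x_c=0$, with all $a_i\ne0$.
Lift all polynomials to $\Zp[x]$, keeping zero coefficients zero. Put
\[
 H=Q+\sum_i(x_i^p-x_i)\frac{\partial Q}{\partial x_i},\qquad
 \Delta(P)=\frac{P(x)^p-P(x_1^p,\ldots,x_N^p)}{p}\quad(P\in\Zp[x]).
\]
For $t\in T_g$, let $\kappa(t)=Q(\tau t)/p=H(\tau t)/p\in\Zp$.

\emph{Local expansions.}
Fix $t\in T_g$, write $x=\tau t+y$, and let $\bb$ be the ideal
$(p,y_1^p,\ldots,y_N^p)$ of $\Zp[y]$. Modulo $p$, the constant and linear
terms of $H$ in $y$ vanish. Thus
\[
 H(\tau t+y)=p\kappa(t)+pL(y)+P(y),
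\]
where $L$ is a linear form and $P$ has no terms of degree less than two. It
follows that $H^p\equiv P^p\pmod{p^2}$. Next, $x_i^p=\tau t_i+y_i'$ with
$y_i'\equiv y_i^p\pmod p$, and in particular $y_i'\in\bb$. Hence
\[
 H(x_1^p,\ldots,x_N^p)\equiv p\kappa(t)+P(y_1^p,\ldots,y_N^p)\pmod{p\bb}.
\]
Subtracting and dividing by $p$ gives
\begin{equation}\label{eq:divided}
 \Delta(H)+\kappa(t)\equiv\Delta(P)\pmod{\bb},
\end{equation}
where $\Delta(P)$ is formed in the variables $y$. The right side has no terms
of degree less than $2p$. Its part of degree $2p$ is $\Delta(P_2)$, where
$P_2$ is the quadratic part of $P$.

\emph{The auxiliary polynomial.}
Write $b=\rho(p-1)/2=b_0+pb_1$ with $0\le b_0<p$. Then $b_1<N$. With a new
variable $Z$, put
\[
 \Theta(x,Z)=\prod_{i=1}^N(1-x_i^{p-1})\cdot
 \prod_{i=1}^cf_i^{p-1}\cdot\prod_{i>c+\rho}(x_i^p-x_i)^{p-1}\cdot
 H^{b_0}\bigl(\Delta(H)+Z\bigr)^{b_1}.
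\]
For $t\in T_g$, let $\sigma(t)\in\Fp$ be the coefficient of
$(y_1\cdots y_N)^{p-1}$ in $\Theta(\tau t+y,\kappa(t))$, reduced modulo $p$.
By \eqref{eq:divided}, the factors after the first product have total order
at least
\[
 c(p-1)+(m-\rho)(p-1)+2b=N(p-1)
\]
modulo $\bb$. The first product vanishes at every rational $t\ne0$. Hence
$\sigma(t)=0$ for $t\ne s$.

At $s=0$ the first product has value one. The next two products contribute
$\prod y_i^{p-1}$, taken over $i\le c$ and $i>c+\rho$, so we may set these
variables to zero in the remaining factors. Then $P_2$ becomes
$D=-\sum_{i=1}^\rho a_iy_{c+i}^2$, and $\sigma(s)$ is the reduction of the
coefficient of $\prod_{i=1}^\rho y_{c+i}^{p-1}$ in $D^{b_0}\Delta(D)^{b_1}$.
Modulo the $y_i^p$ we have $p\Delta(D)\equiv D^p$. That coefficient is
therefore
\[
 \frac{b!}{p^{b_1}}\prod_{i=1}^\rho
 \frac{(-a_i)^{(p-1)/2}}{\bigl(\frac{p-1}2\bigr)!}.
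\]
It is a unit, since $b<p^2$ and hence $b!$ has $p$-adic valuation $b_1$. Thus
$\sigma(s)\ne0$.

\emph{Summation over $T$.}
Any $\Phi\in\Zp[x]$ has a unique expansion
$\sum_\alpha x^\alpha\Phi_\alpha(x_1^p,\ldots,x_N^p)$ with
$0\le\alpha_i<p$. Put $\mathcal C\Phi=\Phi_{(p-1,\ldots,p-1)}$. Then
$\deg\mathcal C\Phi\le(\deg\Phi)/p$. Modulo $p$, the value
$\mathcal C\Phi(\tau t)$ is the coefficient of $(y_1\cdots y_N)^{p-1}$ in
$\Phi(\tau t+y)$. Let $\Psi_j$ be the image under $\mathcal C$ of the
coefficient of $Z^j$ in $\Theta$. Then
\begin{equation}\label{eq:sigma}
 \sigma(t)\equiv\sum_{j=0}^{b_1}\kappa(t)^j\,\Psi_j(\tau t)\pmod p
 \qquad(t\in T_g).
\end{equation}
Since $\deg H\le p+e$ and $\deg\Delta(H)\le p(p+e)$,
\begin{align*}
 \deg\Psi_j&\le N+Ne+(m-\rho)(p-1)+(b-jp)(1+e/p)\\
 &\le\tfrac12(2m-\rho)(p-1)-jp+3Ne.
\end{align*}
Suppose that $k\ge2m-\rho+1$. Then
\[
 \deg(g^NQ^j\Psi_j)+j(p-1)\le\tfrac12(2m-\rho)(p-1)+5Ne<\tfrac12k(p-1).
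\]
By Lemma~\ref{lem:moments}, the sum of $g^NQ^j\Psi_j$ over $\tau T$ is
divisible by $p^{j+1}$. Each term from $T\setminus T_g$ is divisible by
$p^N$, and $N\ge j+1$. Dividing the remaining terms by $p^j$ gives
\[
 \sum_{t\in T_g}g(\tau t)^N\kappa(t)^j\,\Psi_j(\tau t)\equiv0\pmod p.
\]
Summing over $j$ and using \eqref{eq:sigma}, we obtain $g(s)^N\sigma(s)=0$,
a contradiction.
\end{proof}

\section{Contact loci finish the proofs}\label{sec:finish}

We recall a classical fact. Let $X\subseteq\mathbb A^N$ be a variety of
dimension $m$ in characteristic zero. Let $Y$ be the set of pairs
$(s,\gamma)$, where $s$ is a smooth point of $X$ and $\gamma$ is a linear
form vanishing on the tangent directions at $s$. It is irreducible of
dimension $N$. For such a pair choose $Q$ vanishing on $X$ with
$dQ(s)=\gamma$. The quadratic Taylor term of $Q$ at $s$, restricted to the
tangent directions, is the \emph{second fundamental form} at $(s,\gamma)$.
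Let $\rho$ be its generic rank and put $\delta=m-\rho$. By biduality and
Katz's dimension formula \cite[Chapter~1, \S\S1 and~5]{GKZ}, there is a dense
open set $Y^\circ\subseteq Y$ with the following properties.
\begin{quote}
The rank equals $\rho$ on $Y^\circ$. The image of $Y^\circ$ under
$(s,\gamma)\mapsto(\gamma,\gamma(s))$ has dimension $N-\delta$. In each fibre
of this map, the points $s$ lie in one $\delta$-dimensional flat contained in
$X$.
\end{quote}
For varieties of bounded degree the same holds in all sufficiently large
characteristics. Moreover, $Y\setminus Y^\circ$ and the image lie in
algebraic sets of bounded degree, of dimensions at most $N-1$ and $N-\delta$.
Otherwise an ultraproduct of counterexamples would contradict the statement
in characteristic zero.

\begin{proposition}[A rich variety with a rich flat]\label{prop:main}
For every $N$ there is a constant $C$ such that the following holds for
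$p\ge C$. Let $T\subseteq\Fp^N$ have depth $k$, and let $h\in R$ satisfy
$\deg h\le p/(40N)$ and $T_h\ne\varnothing$. Then there are a variety $X$ and
a flat $\Lambda\subseteq X$, both $C$-rich for $T_h$, with
$\dim X+\dim\Lambda\ge k$.
\end{proposition}
\begin{proof}
All implied constants depend only on $N$. Apply Proposition~\ref{prop:piece}
to $T_h$ with $\eta=1/(40N)$. We obtain a variety $X$ of bounded degree and
dimension $m$, and a polynomial $g$ such that $U=T_{gh}$ consists of
$\Omega(p^m)$ smooth points of $X$.

There are $|U|p^{N-m}=\Omega(p^N)$ rational pairs $(s,\gamma)\in Y$ with
$s\in U$, and all but $O(p^{N-1})$ of them lie in $Y^\circ$. Those in
$Y^\circ$ have $O(p^{N-\delta})$ images. Hence one fibre contains
$\Omega(p^\delta)$ of them, and some $\delta$-dimensional flat
$\Lambda\subseteq X$ contains $\Omega(p^\delta)$ points of $U$. For large $p$
these points span $\Lambda$, so $\Lambda$ is defined over $\Fp$.

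Fix one of these pairs $(s,\gamma)$. The ideal of $X$ is generated by
polynomials over $\Fp$ of bounded degree. Choose $N-m$ of them with
independent differentials at $s$, and an $\Fp$-linear combination $Q$ with
$dQ(s)=\gamma$. Expand the coefficients of $gh$ in an $\Fp$-basis of $\K$.
One of the resulting polynomials $g'\in\Fp[x]$ is nonzero at $s$, and
$T_{g'}\subseteq U\subseteq X$. Lemma~\ref{lem:hessian}, applied with $g'$
and $e=p/(20N)$, gives $k\le2m-\rho=m+\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
A nonempty $p^r$-divisible set has at least $p^r$ points, so $r\le N$. For
bounded $p$ we may therefore take $X=\Lambda=\PG(N,p)$. Assume that $p$ is
large. Let $T\subseteq\Fp^N$ be the part of $S$ outside a coordinate
hyperplane. By Lemma~\ref{lem:depth}, it has depth $2r$.

For (ii), choose the hyperplane so that $|T|\ge|S|/(N+1)$. Take $C$ from
Proposition~\ref{prop:main}, and let $T_1$ be the set of points of $T$ on
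varieties as in (ii). Put $D=\lfloor p/(40N)\rfloor$. By that proposition,
every polynomial of degree at most $D$ that vanishes on $T_1$ vanishes on
$T$. Nie and Wang \cite{NW} proved that, for any $T_1\subseteq\Fp^N$ and
$D<p$, these polynomials have at most $|T_1|\,p^N/\binom{D+N}{N}$ common
rational zeros. Hence $|T|=O_N(|T_1|)$, and (ii) follows on enlarging $C$.

For (i), let $F_j\subseteq\Fp^T$ be the space of functions given by
polynomials of degree at most $j$. Fix a small $\eta>0$, put
$i=\lfloor\eta p\rfloor$, and take $C$ from Proposition~\ref{prop:piece}. Let
$T_0$ be the set of points of $T$ on no $C$-rich variety of positive
dimension. Applied to any nonempty subset of $T_0$, that proposition must
return a single point, separated from the rest of the subset by a polynomial
of degree at most $i$. Removing such points one at a time shows that
$|T_0|\le\dim F_i$.

Kneser's theorem for codes \cite{MZ} states that
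\[
 \dim UV\ge\dim U+\dim V-\dim\{v\in\Fp^T:vUV\subseteq UV\}
\]
for nonzero subspaces $U,V\subseteq\Fp^T$, where $UV$ is the span of the
pointwise products. We take $U=F_i$ and $V=F_j$ with $i+j\le p/2$, so that
$UV=F_{i+j}$. The last space in the inequality is a subalgebra, so it is
spanned by the indicator functions of the blocks of a partition of $T$. These
functions lie in $F_{i+j}$. By Lemma~\ref{lem:moments}, every polynomial of
degree at most $p/2-2$ therefore sums to zero over each block. A polynomial
of degree less than the size of a block can separate one of its points, so
each block has at least $p/3$ points. Hence
\[
 \dim F_{i+j}\ge\dim F_i+\dim F_j-3|T|/p.
\]
With $L=\lfloor1/(2\eta)\rfloor$, iteration gives
$|T|\ge\dim F_{Li}\ge L(\dim F_i-3|T|/p)$. Thus $|T_0|\le(1/L+3/p)|T|$.
Summing over the $N+1$ coordinate hyperplanes proves (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subspace}]
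Let $S\subseteq\PG(N,p)$. We may assume that $|S|\le p^{2r}$. If
$N>(2r+1)(r+2)$, some point lies in none of the subspaces spanned by at most
$d+2$ points of $S$. Projection from this point is injective on $S$ and
preserves divisibility. It also preserves the independence of any $d+2$
points, so it creates no new subset spanning at most $d$ dimensions. We may
therefore assume that $N$ is bounded in terms of $r$.

Take $X$ and $\Lambda$ from Theorem~\ref{thm:structure}(ii), with constant
$C'$. If $\dim\Lambda\le d-1$, then $\dim X\ge2r-d+1$, and so
$|S|\ge p^{2r-d+1}/C'$. Otherwise, by averaging, some $d$-dimensional
subspace of $\Lambda$ contains at least $p^d/(2C')$ points of $S$. Take
$C=2C'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
We may assume that $p$ is large, since a bounded set lies in a bounded union
of $n$-dimensional flats. A perfect nonlinear function has $l\le n$, so we
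regard its graph $T$ as a subset of $\Fp^{2n}$. It has $p^n$ points, and
depth $n$ by Lemma~\ref{lem:depth}. If the function is planar, the nonzero
differences of points of $T$ are distinct, so a line contains at most
$\sqrt p+1$ points of $T$. In both cases of the theorem we may thus assume
that no line is $C'$-rich, where $C'$ is the constant of
Proposition~\ref{prop:main}. By averaging, no flat of positive dimension is
$C'$-rich. Every variety given by that proposition then has dimension at
least $n$, and exactly $n$ because $|T|=p^n$.

Two distinct $n$-dimensional $C'$-rich varieties share $O(p^{n-1})$ rational
points, so there are at most $2C'$ such varieties. Their union $W$ has
bounded degree. If some $s\in T$ lies outside $W$, take a polynomial $h$ of
bounded degree that vanishes on $W$ and not at $s$.
Proposition~\ref{prop:main} gives an $n$-dimensional $C'$-rich variety that
meets $T_h$. It is not contained in $W$, a contradiction.
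\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two-weight}]
Every hyperplane misses $mp^{n-1}(p-1)$ or $mp^{n-1}(p-1)+p^{n-1}$ points of
$S$, so $S$ is $p^{n-1}$-divisible. Put $d=\lfloor(n-1)/2\rfloor$, and let
$\Pi$ be a $d$-dimensional subspace. Its codimension $j$ is at least $n$.
Counting the points missed by the hyperplanes through $\Pi$ gives
\[
 p^{j-1}|S\setminus\Pi|\ge\frac{p^j-1}{p-1}\,mp^{n-1}(p-1),
\]
and hence $|S\cap\Pi|\le m(1+p^{n-j})\le2m$. By Theorem~\ref{thm:subspace}
with $r=n-1$, either $2m\ge p^d/C$ or $m(p^n+1)\ge p^{2n-1-d}/C$. Since
$n-1-d\ge d$, both alternatives give $m\ge p^d/(2C)$.
\end{proof}

\paragraph{What is and is not proved.}
The constants have not been made explicit, so the theorems carry information
only for large primes. They describe divisible sets up to constant factors
and do not classify them. In particular, they do not replace the exact
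cylinder theorem of \cite{Sz,DLZ}. Theorem~\ref{thm:planar} shows that each
coordinate $f$ of a planar function satisfies a nontrivial equation
$P(x,f(x))=0$ whose degree is bounded independently of $p$. It does not show
that $f$ is quadratic.

\paragraph{Use of AI.}
This manuscript was produced by an AI system and has not been refereed.

\begin{thebibliography}{99}
\small
\bibitem{AM} M.~F. Atiyah and I.~G. Macdonald, \emph{Introduction to
Commutative Algebra}, Addison-Wesley, 1969.
\bibitem{Ax} J.~Ax, Zeroes of polynomials over finite fields, \emph{Amer. J.
Math.} 86 (1964), 255--261.
\bibitem{Ball} S.~Ball, On the graph of a function in many variables over a
finite field, \emph{Des. Codes Cryptogr.} 47 (2008), 159--164.
\bibitem{BKLP} J.~Bamberg, S.~Kelly, M.~Law and T.~Penttila, Tight sets and
$m$-ovoids of finite polar spaces, \emph{J. Combin. Theory Ser. A} 114
(2007), 1293--1314.
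\bibitem{BB} C.~Beierle and T.~Beyne, A degree bound for planar functions,
\emph{Comb. Theory} 5(3) (2025).
\bibitem{BMS} M.~Blickle, M.~Musta\c{t}\u{a} and K.~E. Smith, Discreteness
and rationality of $F$-thresholds, \emph{Michigan Math. J.} 57 (2008),
43--61.
\bibitem{CP} M.~Chardin and P.~Philippon, R\'egularit\'e et interpolation,
\emph{J. Algebraic Geom.} 8 (1999), 471--481.
\bibitem{CM} R.~S. Coulter and R.~W. Matthews, Planar functions and planes of
Lenz--Barlotti class II, \emph{Des. Codes Cryptogr.} 10 (1997), 167--184.
\bibitem{DMS} J.~De Beule, J.~Mannaert and V.~Smaldore, Some non-existence
results on $m$-ovoids in classical polar spaces, \emph{European J. Combin.}
118 (2024).
\bibitem{DO} P.~Dembowski and T.~G. Ostrom, Planes of order $n$ with
collineation groups of order $n^2$, \emph{Math. Z.} 103 (1968), 239--258.
\bibitem{DLZ} H.~Deng, W.~Li and W.~Zhang, The strong cylinder conjecture and
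R\'edei's factorization conjecture in three dimensions, arXiv:2611.11414.
\bibitem{EGH} D.~Eisenbud, M.~Green and J.~Harris, Cayley--Bacharach theorems
and conjectures, \emph{Bull. Amer. Math. Soc.} 33 (1996), 295--324.
\bibitem{GKZ} I.~M. Gelfand, M.~M. Kapranov and A.~V. Zelevinsky,
\emph{Discriminants, Resultants, and Multidimensional Determinants},
Birkh\"auser, 1994.
\bibitem{Gluck} D.~Gluck, A note on permutation polynomials and finite
geometries, \emph{Discrete Math.} 80 (1990), 97--100.
\bibitem{GS} P.~Govaerts and L.~Storme, On a particular class of minihypers
and its applications. I, \emph{Des. Codes Cryptogr.} 28 (2003), 51--63.
\bibitem{Hiramine} Y.~Hiramine, A conjecture on affine planes of prime order,
\emph{J. Combin. Theory Ser. A} 52 (1989), 44--50.
\bibitem{KTY} T.~Kawakami, T.~Takamatsu and S.~Yoshikawa, Fedder type
criteria for quasi-$F$-splitting, arXiv:2204.10076.
\bibitem{Kurz} S.~Kurz, Divisible codes, arXiv:2112.11763.
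\bibitem{KM} S.~Kurz and S.~Mattheus, A generalization of the cylinder
conjecture for divisible codes, arXiv:2011.02923.
\bibitem{MZ} D.~Mirandola and G.~Z\'emor, Critical pairs for the product
Singleton bound, \emph{IEEE Trans. Inform. Theory} 61 (2015), 4928--4937.
\bibitem{NW} Z.~Nie and A.~Y. Wang, Hilbert functions and the finite degree
Zariski closure in finite field combinatorial geometry, \emph{J. Combin.
Theory Ser. A} 134 (2015), 196--220.
\bibitem{RS} L.~R\'onyai and T.~Sz\H{o}nyi, Planar functions over finite
fields, \emph{Combinatorica} 9 (1989), 315--320.
\bibitem{Stepanov} S.~A. Stepanov, On the number of points of a hyperelliptic
curve over a finite prime field, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 33
(1969), 1171--1181.
\bibitem{SV} K.-O. St\"ohr and J.~F. Voloch, Weierstrass points and curves
over finite fields, \emph{Proc. London Math. Soc.} (3) 52 (1986), 1--19.
\bibitem{Sz} P.~Sziklai, The strong cylinder conjecture over prime fields,
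arXiv:2611.12153.
\bibitem{Walsh} M.~N. Walsh, The polynomial method over varieties,
\emph{Invent. Math.} 222 (2020), 469--512.
\bibitem{Ward} H.~N. Ward, Weight polarization and divisibility,
\emph{Discrete Math.} 83 (1990), 315--326.
\end{thebibliography}

\end{document}
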